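\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\fP{\mathfrak{P}}
\def\fp{\mathfrak{p}}
\def\Ref{\mathfrak{Ref}}
\def\bk{\mathbf{k}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
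\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Stable sheaves and reductive GIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a GIT quotient, with a stable point, of a normal polarized variety $(X,L)$ by a reductive group. We classify the functors that lift reflexive sheaves from $Y$ to $X$, equivariantly for a possibly trivial torus, and we determine exactly which of them preserve slope stability. This extends a criterion of Clarke and Tipler for generic toric quotients. It also corrects it: the polarization downstairs may be ample only on a small modification of $Y$. We then construct, for every reductive action on a Mori dream space, a unique polarized birational quotient from which pullback preserves stability with no condition. For arbitrary $X$, such a quotient exists when its dimension is at most two, and can fail to exist in dimension three.
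\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let a reductive group $G$ act on a normal complex projective variety $X$ and on an ample line bundle $L$, with GIT quotient $Y=X/\!\!/G$. A sheaf on $Y$ can be pulled back to the semistable locus $X^{ss}$ and then extended to $X$. One would like to know when this operation respects slope stability.

Clarke and Tipler \cite{CT} studied this question for toric $X$, a subtorus $G$ with a generic linearization, and torus equivariant reflexive sheaves. Their main theorem \cite[Theorem 1.1]{CT} asserts that their functors preserve stability, for some ample class $\alpha$ on $Y$, if and only if a linear relation that they call the Minkowski condition holds. They ask for an extension to more general varieties and groups \cite[Remark 1.6]{CT}. They also ask for a formula for $\alpha$, and whether $\alpha$ is rational \cite[Remark 1.5]{CT}. Later work treats toric sheaves under fibrations with adiabatic polarizations \cite{NT} and under flips \cite{CNT}. In this paper we give a criterion in which $X$ need not be toric, $G$ need not be abelian, the linearization need not be generic, and the sheaves on $Y$ need not be equivariant.

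Ample classes turn out to be too few. We call \emph{degree} on a normal projective variety $Y$ a homomorphism $\delta:\Cl(Y)\to\R$ which is positive on every prime divisor. The slope of a non-zero torsion-free sheaf is
$$
\mu_\delta(\cE)=\frac{\delta(c_1(\cE))}{\rk\cE},
$$
and stability, semistability and polystability are defined from it as usual. An ample class $\alpha\in N^1(Y)_\R$ gives the degree $\deg_\alpha(B)=\alpha^{\dim Y-1}\cdot B$, with slope $\mu_\alpha$. Stability for a degree is a form of stability for a movable curve class, see \cite{CP,GKP,JLR}.

To allow for additional symmetries, let $\Gamma$ be a reductive group acting on $(X,L)$ and containing $G$ as a normal subgroup, with $\Gamma/G$ a torus. Neither group has to be connected. Let $T$ be the image of $\Gamma$ in $\Aut(Y)$, and let $N_Y$ be its lattice of one-parameter subgroups. We assume that $\dim Y\geq1$ and that
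\begin{equation}
\label{eq:fields}
\C(X)^\Gamma=\C(Y)^T.
\end{equation}
This holds as soon as the stable locus $X^s$ is not empty, since then $\C(X)^G=\C(Y)$. It holds for every linearization if $\Gamma$ has a dense orbit. In \cite{CT}, $\Gamma$ is the torus of $X$. At the other extreme, when $\Gamma=G$, the category $\Ref^T(Y)$ of $T$-equivariant reflexive sheaves consists of all reflexive sheaves on $Y$.

A \emph{lifting functor} is a functor $\Ref^T(Y)\to\Ref^\Gamma(X)$ which is the reflexive pullback over $X^{ss}$, and which respects surjections and tensor products of line bundles in codimension one (Definition \ref{def:lifting}). A \emph{twist} $\lambda$ assigns an element $\lambda_D\in N_Y$ to each prime divisor $D\subset X$, in such a way that almost all $\lambda_D$ vanish and $\lambda_{\gamma D}=\lambda_D$ for $\gamma\in\Gamma$. We attach a functor $\fP_\lambda$ to each twist. We also attach to each $D$ a $T$-invariant valuation $w_D$ of $\C(Y)$, whose value on a semi-invariant function $f$ of weight $\chi$ is
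\begin{equation}
\label{eq:wD}
w_D(f)=\ord_D(f)-\langle\chi,\lambda_D\rangle .
\end{equation}
Let $Z_D\subset Y$ be the center of $w_D$. When $Z_D$ is a divisor, $w_D=b_D\ord_{Z_D}$ for a positive integer $b_D$. Our main result is the following.

\begin{theorem}
\label{theo:main}
Assume \eqref{eq:fields}. The lifting functors are exactly the functors $\fP_\lambda$, for $\lambda$ a twist supported on the divisors contained in $X\setminus X^{ss}$. They are fully faithful, and for each of them the following statements are equivalent:
\begin{itemize}
\item[i)] There is a degree $\delta$ on $Y$ such that $\fP_\lambda$ preserves slope stability notions from $(Y,\delta)$ to $(X,L)$.
\item[ii)] There is a degree on $Y$ such that $\fP_\lambda$ sends semistable sheaves of rank two to semistable sheaves.
\item[iii)] The non-contraction condition and the Minkowski condition hold:
\begin{gather}
\codim Z_D\leq1\quad\text{for every prime divisor }D\subset X,\tag{C}\label{eq:C}\\
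\sum_D\deg_L(D)\,\lambda_D=0.\tag{M}\label{eq:M}
\end{gather}
\end{itemize}
The degree in {\rm i)} is unique up to scale. On an invariant prime divisor $B$ it is given by
\begin{equation}
\label{eq:delta}
\delta_\lambda(B)=\sum_{Z_D=B}b_D\deg_L(D),
\end{equation}
and $\mu_L(\fP_\lambda(\cE))=\mu_{\delta_\lambda}(\cE)$ for all $\cE$.
\end{theorem}

Here \emph{preserving slope stability notions} means that $\cE$ is semistable (resp.\ polystable, stable) if and only if $\fP_\lambda(\cE)$ is semistable (resp.\ polystable, $\Gamma$-stable). A sheaf is $\Gamma$-stable if the strict slope inequality holds for its non-zero $\Gamma$-invariant subsheaves of smaller rank. When $G$ is a torus, this is ordinary stability. Section \ref{sec:sharp} shows that ordinary stability can be lost for $G=\mathrm{SL}_2$, and that \eqref{eq:fields} cannot be removed.

For $\Gamma=G$, the theorem says that reflexive pullback preserves the stability notions of all reflexive sheaves if and only if $X\dashrightarrow Y$ maps no divisor into codimension two. This is the case, for instance, when $X\setminus X^s$ has codimension at least two.

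For toric varieties we obtain the next statement. Write $u_D$ for the primitive ray generator of an invariant divisor $D$, and $p$ for the projection from the lattice of $X$ to $N_Y$. A \emph{small modification} of $Y$ is a normal projective variety birational to $Y$ by an isomorphism in codimension one.

\begin{corollary}
\label{cor:toric}
Let $(X,L)$ be toric with torus $\Gamma$, and let $G$ be a subtorus with any linearization such that $\dim Y\geq1$. Set $\lambda_D=p(u_D)$ if $D\subset X\setminus X^{ss}$, and $\lambda_D=0$ otherwise. Then $\fP_\lambda$ preserves slope stability notions for some degree if and only if no invariant divisor meeting $X^{ss}$ is mapped into codimension two, and
$$
\sum_{D\cap X^{ss}\neq\varnothing}\deg_L(D)\,p(u_D)=0 .
$$
In that case there is a small modification $Y^+$ of $Y$ with an ample class $\alpha$ such that $\deg_\alpha$ is proportional to $\delta_\lambda$. The pair $(Y^+,\alpha)$ is unique up to scaling $\alpha$, and $Y^+=Y$ if $\dim Y\leq2$.
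\end{corollary}

\begin{remark}
\label{rem:correction}
For a generic linearization the first condition is automatic, the second is the condition of \cite{CT}, and the functors of \cite{CT} are $\fP_\lambda$ tensored with rank one sheaves. However, \cite[Theorem 1.1]{CT} claims that $\alpha$ is ample on $Y$ itself, and \emph{this is false in dimension three} (Example \ref{ex:flop}). Minkowski's theorem, used in \cite[Section 4.2]{CT}, prescribes the facet normals of a polytope but not its normal fan. We also show that the ray of $\alpha$ can be irrational (Example \ref{ex:irrational}).
\end{remark}

Conditions \eqref{eq:C} and \eqref{eq:M} are restrictive, and one may hope to remove them by choosing a better model of the quotient. Let $Y$ be a normal projective variety with $\C(Y)=\C(X)^G$, and let $\alpha\in N^1(Y)_\R$ be ample. We call $(Y,\alpha)$ a \emph{Minkowski quotient} of $(X,L)$ by $G$ if a reflexive sheaf on $Y$ is $\alpha$-semistable exactly when its reflexive pullback by $X\dashrightarrow Y$ is $L$-semistable. This notion does not depend on the linearization.

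\begin{theorem}
\label{theo:quotient}
Let a reductive group $G$ act on a normal polarized variety $(X,L)$, and let $m\geq1$ be the transcendence degree of $\C(X)^G$.
\begin{itemize}
\item[i)] There is at most one Minkowski quotient, up to scaling $\alpha$. Reflexive pullback from it preserves slope stability notions.
\item[ii)] It exists if $m\leq2$. It exists for every $m$ if $X$ is a Mori dream space, for example a toric, spherical or log Fano variety.
\item[iii)] There is a torus action on a smooth $X$, with $m=3$, for which it does not exist.
\item[iv)] For $m\geq2$, there always exist a smooth projective model $W$ of $\C(X)^G$ and a big movable class $\xi$ on $W$ with the following property. A reflexive sheaf on $W$ is semistable for the positive product $\langle\xi^{m-1}\rangle$ if and only if its reflexive pullback is $L$-semistable.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{theo:main} keeps the plan of \cite{CT}: match the invariant subsheaves on both sides, then compare their slopes. Klyachko's filtrations are replaced by lattices over the local rings of the divisors of $X$. The obstruction \eqref{eq:C} does not occur in \cite{CT}. To show that it is necessary, we build from any contracted divisor a semistable sheaf of rank two whose lift is unstable. To pass from degrees to ample classes we use the variational method of Lehmann and Xiao \cite{LX}.

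Section \ref{sec:background} contains the background on degrees and equivariant sheaves. The functors are constructed and classified in Section \ref{sec:functors}. Theorem \ref{theo:main} and Corollary \ref{cor:toric} are proved in Section \ref{sec:slopes}, and Theorem \ref{theo:quotient} in Section \ref{sec:quotient}. Section \ref{sec:applications} gives examples and applications.

\section{Degrees and equivariant reflexive sheaves}
\label{sec:background}

\subsection{Degrees and ample classes}

We use two results of Boucksom, Favre and Jonsson on a normal projective variety of dimension $m$ \cite[Theorems A and D]{BFJ}. First, the volume is $C^1$ on the big cone, and its differential at a nef and big class $\xi$ is $m\,\xi^{m-1}$. Second, for nef and big classes $a$ and $a'$, the concave sequence $j\mapsto\log(a^j\cdot a'^{\,m-j})$ is affine only if $a$ and $a'$ are proportional.

Divisorial valuations are normalized to have value group $\Z$, and we identify a prime divisor with its valuation. If $\xi$ is a nef class on a normal projective $m$-fold $W$ and $v$ is a divisorial valuation of $\C(W)$, we set $\deg_\xi(v)=\xi^{m-1}\cdot B$ when $v$ is a prime divisor $B$ of $W$, and $\deg_\xi(v)=0$ otherwise.

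\begin{lemma}
\label{lem:rigid}
Let $W$ and $Y$ be normal projective models of the same function field, of dimension $m\geq2$. Let $\xi$ be nef and big on $W$, and let $\alpha$ be ample on $Y$. If $\deg_\xi(v)=\deg_\alpha(v)$ for all divisorial valuations $v$, then $W\dashrightarrow Y$ is a morphism $f$, and $\xi=f^*\alpha$.
\end{lemma}

\begin{proof}
Let $a$ and $a'$ be the pullbacks of $\xi$ and $\alpha$ to a common resolution $W'$. By the projection formula, $a^{m-1}$ and $a'^{\,m-1}$ agree on every prime divisor of $W'$. Setting $s_j=a^j\cdot a'^{\,m-j}$, we get $s_{m-1}=s_0$ and $s_1=s_m$. Concavity gives $s_{m-1}^m\geq s_m^{m-1}s_0$, so $s_0\geq s_m$. By symmetry $s_0=s_1=s_m$. The concave sequence $\log s_j$ is therefore constant, and $a=a'$. As $\alpha$ is ample, every curve contracted by $W'\to W$ is contracted by $W'\to Y$. Hence the second morphism factors through the first.
\end{proof}

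By a \emph{Mori dream space} we mean a normal projective variety whose class group and Cox ring are finitely generated. Projective spherical varieties \cite{Br} and log Fano varieties \cite{BCHM} are examples. A Mori dream space has a $\Q$-factorial small modification \cite[Theorem 2.3]{AHL}. For a $\Q$-factorial one, $N^1(Y)_\R=\Cl(Y)\otimes\R$ and the following hold \cite[Propositions 1.11 and 2.9]{HK}:
\begin{itemize}
\item The pseudoeffective cone is spanned by finitely many prime divisors.
\item Each class $\xi$ in this cone is a sum $P+R$, where $R$ is effective, $\vol(P)=\vol(\xi)$, and $P$ is nef on some $\Q$-factorial small modification.
\item The nef cone of such a modification is spanned by finitely many base point free divisors.
\end{itemize}
The next proposition is the form that the Minkowski theorem of Lehmann and Xiao \cite{LX} takes on these varieties.

\begin{proposition}
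\label{prop:root}
Let $\delta$ be a degree on a Mori dream space $Y$ of dimension $m\geq2$. There is a unique pair consisting of a small modification $Y^+$ and an ample class $\alpha$ on $Y^+$ such that $\deg_\alpha=\delta$. The class $\alpha$ maximizes $\vol(\xi)/\delta(\xi)^m$ among big classes $\xi\in\Cl(Y)\otimes\R$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:rigid}. For existence we may assume that $Y$ is $\Q$-factorial. The slice $\{\delta=1\}$ of the pseudoeffective cone is compact, so the volume attains its maximum on it at a big class $\xi=P+R$. If $R\neq0$, then $\delta(P)<1$ and $P/\delta(P)$ has larger volume. So $R=0$, and after a small modification $\xi$ is nef. By Lagrange multipliers, $\xi^{m-1}$ is a positive multiple of $\delta$. Rescale $\xi$ so that $\xi^{m-1}=\delta$.

Write $\xi$ as a positive combination of base point free divisors, and let $f:Y\to Y^+$ be the Stein factorization of the product of the morphisms they define. Then $\xi=f^*\alpha$ with $\alpha$ ample. The morphism $f$ is birational because $\xi$ is big. It contracts no prime divisor $B$, because $\xi^{m-1}\cdot B=\delta(B)>0$.
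\end{proof}

\subsection{Equivariant reflexive sheaves}
\label{sec:equivariant}

Let a torus $T$, with character lattice $M_Y$, act faithfully on a normal projective variety $Y$. Set $K=\C(Y)$ and $\bk=K^T$. A rational function or section $s$ is \emph{semi-invariant of weight} $\chi\in M_Y$ if $\tau\cdot s=\chi(\tau)^{-1}s$ for all $\tau\in T$. With this sign, a character viewed as a function on $T$ is its own weight.

By \cite{Su}, $Y$ carries an equivariant very ample line bundle and is covered by invariant affine open sets. Over such a set, the sections of an equivariant coherent sheaf are spanned by semi-invariant ones. So $K$ is the fraction field of $\bigoplus_\chi K_\chi$, where $K_\chi$ is the space of functions of weight $\chi$. As the action is faithful, each $K_\chi$ is non-zero, hence one-dimensional over $\bk$. Thus $\bigoplus_\chi K_\chi$ is a Laurent polynomial ring over $\bk$.

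Every effective Weil divisor on $Y$ is linearly equivalent to an invariant effective one, obtained by taking successive limits along a basis of one-parameter subgroups. A rational function with invariant divisor is semi-invariant, since $Y$ is complete. Hence $\Cl(Y)$ is the group of invariant divisors modulo the divisors of semi-invariant functions.

For $\cE\in\Ref^T(Y)$, we denote by $V_\cE$ the $\bk$-vector space of invariant rational sections of $\cE$.

\begin{lemma}
\label{lem:generic}
\begin{itemize}
\item[i)] Let a group act on a field $F$ with fixed field $\bk$, and let $V$ be a finite dimensional $\bk$-vector space. The invariant $F$-subspaces of $V\otimes_\bk F$ are the spaces $V'\otimes_\bk F$ for $V'\subset V$. Equivariant $F$-linear maps between such spaces are defined over $\bk$.
\item[ii)] The space of rational sections of $\cE\in\Ref^T(Y)$ is $V_\cE\otimes_\bk K$.
\end{itemize}
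\end{lemma}

\begin{proof}
Fix a basis of $V$. The reduced row echelon basis of an invariant subspace is unique, so its entries are invariant. So are the entries of the matrix of an equivariant map. This gives i).

Rational sections of $\cE$ are spanned by semi-invariant ones, and each of these is an invariant section times an element of some $K_\chi$. So $V_\cE\otimes_\bk K$ maps onto the space of rational sections. By i), applied to the finite dimensional subspaces of $V_\cE$, the kernel is spanned by elements of $V_\cE$. It is therefore zero.
\end{proof}

\section{Lifting sheaves through a quotient}
\label{sec:functors}

\subsection{Rational quotients and twisted valuations}
\label{sec:setting}

In order to treat Theorems \ref{theo:main} and \ref{theo:quotient} together, we work in the following setting until the end of Section \ref{sec:comparison}. A reductive group $\Gamma$ acts on a normal polarized variety $(X,L)$. It acts on a normal projective variety $Y$ of positive dimension through a quotient torus $T\subset\Aut(Y)$. We are given a dominant equivariant rational map $\varphi:X\dashrightarrow Y$ satisfying \eqref{eq:fields}, and we view $K=\C(Y)$ as a subfield of $\C(X)$.

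The map $\varphi$ is defined in codimension one. So a reflexive sheaf $\cE$ on $Y$ has a reflexive pullback $\varphi^{[*]}\cE$ on $X$. If $\cE\in\Ref^T(Y)$, this pullback is $\Gamma$-equivariant. Its space of rational sections is $V_\cE\otimes_\bk\C(X)$, with $\Gamma$ acting on the second factor.

Fix a twist $\lambda$ and a prime divisor $D\subset X$. Formula \eqref{eq:wD} is multiplicative in $f$ and restricts to a valuation on $\bk$. Setting $w_D(\sum f_\chi)=\min w_D(f_\chi)$ gives a monomial valuation on the Laurent polynomial ring $\bigoplus K_\chi$, hence a $T$-invariant valuation on $K$, possibly trivial. Its center $Z_D$ is an invariant subvariety. If $U$ is an invariant affine open set meeting $Z_D$, then $w_D\geq0$ on $\cO(U)$, and the ideal of $Z_D\cap U$ is $\{w_D>0\}$.

Suppose that $\lambda_D=0$. Then $\ord_D\geq0$ on $\cO(U)$, so $\varphi$ maps the generic point of $D$ into $U$. Moreover $Z_D$ is then the closure of $T\cdot\varphi(D)$.

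Besides \eqref{eq:C} and \eqref{eq:M}, we will use the surjectivity condition
\begin{equation}
\text{every invariant prime divisor of $Y$ is of the form $Z_D$.}\tag{S}\label{eq:S}
\end{equation}

\begin{lemma}
\label{lem:S}
Condition \eqref{eq:S} holds if $Y=X/\!\!/G$ and $\lambda$ is supported on $X\setminus X^{ss}$.
\end{lemma}

\begin{proof}
Let $B\subset Y$ be an invariant prime divisor. The morphism $X^{ss}\to Y$ is surjective, so some component of the preimage of $B$ dominates $B$. As $B$ is Cartier at its generic point, the closure of this component is a divisor $D$. We have $\lambda_D=0$, so $Z_D=B$.
\end{proof}

\subsection{Twisted pullback functors}

Choose a uniformizer $t_D$ of the discrete valuation ring $\cO_{X,D}$. For a rational function or section $s$ of weight $\chi$, set
$$
\theta_D(s)=t_D^{-\langle\chi,\lambda_D\rangle}\,s .
$$
For semi-invariant $f\in K$ and $s$ we have
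\begin{equation}
\label{eq:theta}
\theta_D(fs)=\theta_D(f)\,\theta_D(s),\qquad \ord_D\theta_D(f)=w_D(f).
\end{equation}
Given $\cE\in\Ref^T(Y)$, let $\cE_{Z_D}$ be its stalk at the generic point of $Z_D$. We define
$$
\Lambda_D(\cE)\subset V_\cE\otimes_\bk\C(X)
$$
to be the $\cO_{X,D}$-module spanned by the $\theta_D(s)$, for $s\in\cE_{Z_D}$ semi-invariant. It does not depend on the choice of $t_D$.

\begin{lemma}
\label{lem:lattice}
\begin{itemize}
\item[i)] Let $U$ be an invariant affine open set meeting $Z_D$. If $s_1,\ldots,s_l$ are semi-invariant generators of $\cE(U)$, then the $\theta_D(s_i)$ generate $\Lambda_D(\cE)$.
\item[ii)] If $\cE_{Z_D}$ is free, it has a basis of semi-invariant elements, and $\theta_D$ maps any such basis to a basis of $\Lambda_D(\cE)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s\in\cE_{Z_D}$ be semi-invariant. The ideal $\{g\in\cO(U):gs\in\cE(U)\}$ is invariant and does not vanish on $Z_D$. So it contains a semi-invariant $g$ with $w_D(g)=0$. Writing $gs$ in terms of the $s_i$ and taking weight components, we get $s=\sum f_is_i$, where the $f_i\in\cO_{Y,Z_D}$ are semi-invariant and all terms have the weight of $s$. Now i) follows from \eqref{eq:theta}.

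For ii), Nakayama's lemma extracts a basis from the $s_i$. In any semi-invariant basis, the coordinates of a semi-invariant element are semi-invariant, by uniqueness. We conclude again by \eqref{eq:theta}.
\end{proof}

So $\Lambda_D(\cE)$ is a lattice, and it is the stalk of $\varphi^{[*]}\cE$ at $D$ whenever $\lambda_D=0$. There is therefore a unique reflexive sheaf $\fP_\lambda(\cE)$ on $X$ with rational sections $V_\cE\otimes_\bk\C(X)$ and with stalk $\Lambda_D(\cE)$ at each $D$. The group $\Gamma$ multiplies semi-invariant elements by constants, so $Z_{\gamma D}=Z_D$ and $\gamma\Lambda_D(\cE)=\Lambda_{\gamma D}(\cE)$. Hence $\fP_\lambda(\cE)$ is $\Gamma$-equivariant. Equivariant morphisms preserve weights, and we obtain a functor
$$
\fP_\lambda:\Ref^T(Y)\to\Ref^\Gamma(X).
$$
For $f\in K_\chi\setminus\{0\}$, the subsheaf $f\cO_Y\subset K$ is a trivial line bundle with an equivariant structure, and
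\begin{equation}
\label{eq:character}
\fP_\lambda(f\cO_Y)=f\,\cO_X\Big(\sum_D\langle\chi,\lambda_D\rangle D\Big).
\end{equation}

\begin{proposition}
\label{prop:ff}
If \eqref{eq:S} holds, then $\fP_\lambda$ is fully faithful.
\end{proposition}

\begin{proof}
Faithfulness is seen on rational sections. By \eqref{eq:fields} and Lemma \ref{lem:generic}, an equivariant morphism $\fP_\lambda(\cE)\to\fP_\lambda(\cE')$ comes from a $\bk$-linear map $V_\cE\to V_{\cE'}$. This is an invariant rational section of the reflexive sheaf $\mathcal{H}om(\cE,\cE')$. We must show that it has no pole along a prime divisor $B$, and we may assume $B$ invariant. Choose $D$ with $Z_D=B$, and semi-invariant bases of $\cE_B$ and $\cE'_B$. The matrix entries $f_{ij}$ are semi-invariant. In the bases given by Lemma \ref{lem:lattice}, the morphism on $X$ has entries $\theta_D(f_{ij})\in\cO_{X,D}$. Thus $b_D\ord_B(f_{ij})=w_D(f_{ij})\geq0$.
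\end{proof}

\subsection{Classification of lifting functors}

In this subsection $Y=X/\!\!/G$.

\begin{definition}
\label{def:lifting}
A \emph{lifting functor} $\Phi$ assigns to each $\cE\in\Ref^T(Y)$ a $\Gamma$-equivariant reflexive sheaf $\Phi(\cE)$ on $X$ extending $\varphi^{[*]}\cE|_{X^{ss}}$. We view its stalks inside $V_\cE\otimes_\bk\C(X)$, and require for every prime divisor $D\subset X$ that:
\begin{itemize}
\item[a)] every equivariant morphism $\cE\to\cE'$ maps $\Phi(\cE)_D$ into $\Phi(\cE')_D$, and onto it if the morphism is surjective;
\item[b)] $\Phi(\cA\otimes\cA')_D=\Phi(\cA)_D\otimes\Phi(\cA')_D$ for equivariant line bundles $\cA$ and $\cA'$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:classification}
The lifting functors are the $\fP_\lambda$, for $\lambda$ a twist supported on $X\setminus X^{ss}$.
\end{proposition}

\begin{proof}
These $\fP_\lambda$ satisfy a) and b) by the two parts of Lemma \ref{lem:lattice}. Conversely, let $\Phi$ be a lifting functor. For $f\in K_\chi\setminus\{0\}$, write $\Phi(f\cO_Y)_D=t_D^{-c}f\cO_{X,D}$. By a), applied to multiplication by elements of $\bk^*$, the integer $c$ depends only on $\chi$ and $D$. By b) it is additive in $\chi$. So $c=\langle\chi,\lambda_D\rangle$ for some $\lambda_D\in N_Y$. The family $\lambda$ is $\Gamma$-invariant and vanishes on the divisors that meet $X^{ss}$. By \eqref{eq:character}, $\Phi$ and $\fP_\lambda$ agree on the sheaves $f\cO_Y$.

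By a), the class of sheaves on which they agree is closed under finite direct sums and reflexive quotients. An equivariant very ample line bundle $\cA$ is generated by semi-invariant sections. It is thus a quotient of a sum of sheaves $f\cO_Y$, and belongs to the class. By b), so does each $f\cO_Y\otimes\cA^{-j}$. Every object of $\Ref^T(Y)$ is a quotient of a finite sum of these.
\end{proof}

\section{Slopes under pullback and the Minkowski condition}
\label{sec:slopes}

\subsection{Equivariant stability notions}

The following lemma rests on classical arguments, see \cite{GP,Ko,BDGP} for ample classes. We include a proof because we need it for degrees.

\begin{lemma}
\label{lem:test}
Let a reductive group $H$ act on a normal projective variety, preserving an integer valued degree $\delta$. Let $\cE\neq0$ be an $H$-equivariant reflexive sheaf.
\begin{itemize}
\item[i)] $\cE$ is semistable if and only if $\mu_\delta(\cF)\leq\mu_\delta(\cE)$ for all non-zero invariant saturated subsheaves $\cF$.
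\item[ii)] $\cE$ is polystable if and only if it is a direct sum of invariant $H$-stable subsheaves of the same slope.
\item[iii)] If $H$ is a torus, $\cE$ is stable if and only if it is $H$-stable.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\cE$ embeds in a sum of copies of one line bundle, the slopes of its subsheaves are bounded above. They form a discrete set, so the maximum is attained. The sum of all subsheaves of maximal slope has maximal slope, and it is saturated and invariant. This gives i).

Suppose now that $\cE$ is semistable of slope $\mu$. A reflexive subsheaf $\cF$ of slope $\mu$ is saturated: its saturation has the same degree, so the two agree in codimension one. If $\cF'$ is a stable reflexive subsheaf of slope $\mu$, then
$$
\delta(\cF\cap\cF')=\delta(\cF)+\delta(\cF')-\delta(\cF+\cF')\geq\mu\rk(\cF\cap\cF').
$$
So either $\cF'\subset\cF$ or $\cF\cap\cF'=0$. It follows that the sum of all stable reflexive subsheaves of slope $\mu$ is a direct sum of some of them. It is non-zero, saturated and invariant. In particular, an $H$-stable sheaf is polystable.

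Conversely, let $\cE$ be polystable, and let $\cF$ be invariant and saturated of slope $\mu$. Adding the stable summands of $\cE$ to $\cF$ one at a time, the same alternative shows that $\cF$ has a polystable complement. So $\Hom(\cE,\cF)\to\End(\cF)$ is onto. As $H$ is reductive, the identity has an invariant preimage. Its kernel is an invariant complement of $\cF$, and it is polystable. Exchanging the two summands shows that $\cF$ is polystable too. Induction on the rank gives ii).

Finally, let $H$ be a torus and let $\cE$ be $H$-stable. Then $\cE$ is polystable, so $\End(\cE)$ is a product of matrix algebras. The group $H$ preserves each factor and acts on it through a torus of a projective linear group. It therefore fixes a primitive idempotent. The image of this idempotent is an invariant stable summand, which must be $\cE$. The converse in iii) is clear.
\end{proof}

\subsection{Comparison of slope stability}
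\label{sec:comparison}

We return to the setting of Section \ref{sec:setting}, with an arbitrary twist $\lambda$. The sum \eqref{eq:delta} is finite. Indeed, some non-zero semi-invariant function $f$ vanishes along $B$, and $w_D(f)=0$ for almost all $D$.

\begin{theorem}
\label{theo:sufficient}
Assume \eqref{eq:C} and \eqref{eq:M}. Then $\delta_\lambda$ induces a homomorphism $\Cl(Y)\to\Z$ which is non-negative on effective divisors. For $\cE\in\Ref^T(Y)$:
\begin{itemize}
\item[i)] $\deg_L\fP_\lambda(\cE)=\delta_\lambda(c_1(\cE))$;
\item[ii)] $\cF\mapsto\fP_\lambda(\cF)$ is a bijection from the $T$-invariant saturated subsheaves of $\cE$ to the $\Gamma$-invariant saturated subsheaves of $\fP_\lambda(\cE)$.
\end{itemize}
If \eqref{eq:S} also holds, then $\delta_\lambda$ is a degree, and $\fP_\lambda$ preserves slope stability notions from $(Y,\delta_\lambda)$ to $(X,L)$.
\end{theorem}

\begin{proof}
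By \eqref{eq:C}, each $w_D$ is either trivial or equal to $b_D\ord_{Z_D}$. Principal divisors on $X$ have degree zero. So for $f\in K_\chi\setminus\{0\}$,
$$
\delta_\lambda(\ddiv f)=\sum_Dw_D(f)\deg_L(D)=-\Big\langle\chi,\sum_D\deg_L(D)\lambda_D\Big\rangle=0 .
$$
By Section \ref{sec:equivariant}, $\delta_\lambda$ is then defined on $\Cl(Y)$ and non-negative on effective divisors. Under \eqref{eq:S} it is positive on the non-zero ones.

Let $e$ be the exterior product of a basis of $V_\cE$. As a rational section of $\det\cE$, it has an invariant divisor $\sum a_BB$. Fix $D$. The ring $\cO_{Y,Z_D}$ is a field or a discrete valuation ring, so $\cE_{Z_D}$ has a semi-invariant basis $s_1,\ldots,s_r$. Write $e=f\,s_1\wedge\cdots\wedge s_r$. Then $f$ is semi-invariant, and since $e$ has weight zero,
$$
e=\theta_D(f)\,\theta_D(s_1)\wedge\cdots\wedge\theta_D(s_r).
$$
By Lemma \ref{lem:lattice}, the order of $e$ along $D$, as a rational section of $\det\fP_\lambda(\cE)$, is $w_D(f)$. This equals $b_Da_B$ if $Z_D$ is a divisor $B$, and $0$ if $Z_D=Y$. Multiplying by $\deg_L(D)$ and summing over $D$ gives i).

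Let $\cF\subset\cE$ be invariant and saturated. The stalks of $\cF$ and $\cE/\cF$ at $Z_D$ are free. So a semi-invariant basis of $\cF_{Z_D}$ extends to one of $\cE_{Z_D}$, and $\Lambda_D(\cF)$ is a direct summand of $\Lambda_D(\cE)$. The reflexive sheaf $\fP_\lambda(\cF)$ thus agrees with its saturation in codimension one, and is saturated. A saturated subsheaf is determined by its rational sections. By \eqref{eq:fields} and Lemma \ref{lem:generic}, both sets in ii) are therefore in bijection with the $\bk$-subspaces of $V_\cE$. This proves ii).

Assume \eqref{eq:S}. The bijection in ii) preserves ranks and slopes. By Lemma \ref{lem:test}, applied to $T$ on $Y$ and to $\Gamma$ on $X$, the sheaf $\cE$ is semistable (resp.\ stable) if and only if $\fP_\lambda(\cE)$ is semistable (resp.\ $\Gamma$-stable). The same lemma shows that $\fP_\lambda(\cE)$ is polystable if $\cE$ is. Conversely, if $\fP_\lambda(\cE)$ is polystable, it is a direct sum of $\Gamma$-stable sheaves $\fP_\lambda(\cF_i)$ of the same slope. The $\cF_i$ are stable, and $\bigoplus\cF_i\to\cE$ is an injection of reflexive sheaves of equal rank and degree. It is an isomorphism, so $\cE$ is polystable.
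\end{proof}

We now turn to the converse.

\begin{proposition}
\label{prop:necessary}
Suppose that, for some degree $\delta$ on $Y$, the functor $\fP_\lambda$ sends semistable sheaves of rank two to semistable sheaves. Then \eqref{eq:C} and \eqref{eq:M} hold.
\end{proposition}

\begin{proof}
For $f\in K_\chi\setminus\{0\}$, the sheaf $\cO_Y\oplus f\cO_Y$ is semistable. So $\fP_\lambda(f\cO_Y)$ has degree zero. As $\chi$ is arbitrary, \eqref{eq:character} gives \eqref{eq:M}.

Suppose that $Z=Z_D$ has codimension at least two for some $D$. Let $U$ be an invariant affine open set meeting $Z$, and let $\fp\subset\cO(U)$ be the ideal of $Z$. It is generated by semi-invariant functions. The divisor of one of them has a component $B$ containing $Z$, and $B$ is invariant because $T$ is connected. As $Z\neq B$, there is a semi-invariant $q\in\fp$ with $\ord_B(q)=0$. Choose also a semi-invariant $h$ with $\ord_B(h)=1$.

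For $j\geq0$, sections of $q^jh\,\cO_Y(B)$ are regular at the generic point of $B$, so they restrict to elements of $\C(B)$. Define
$$
\cE_j=\big\{(a,b)\in q^jh\,\cO_Y(B)\oplus\cO_Y\ :\ a|_B=b|_B\big\}\subset K\oplus K .
$$
This coherent sheaf is equivariant. It is reflexive, since it is defined by conditions at prime divisors. The second projection gives an exact sequence
$$
0\longrightarrow q^jh\,\cO_Y\longrightarrow\cE_j\longrightarrow\cO_Y .
$$
The last map is onto in codimension one: use $(1,1)$ at $B$, and $(0,1)$ at the other prime divisors. So $\cE_j$ is an extension of two rank one sheaves with trivial first Chern class, and it is $\delta$-semistable.

We claim that for $j$ large the image of $\cE_j(U)$ lies in $\fp$. Let $J\subset\C(B)$ be the $\cO_{B,Z}$-module generated by the restrictions of the sections of $h\,\cO_Y(B)$ over $U$. It is finitely generated. If $(a,b)\in\cE_j(U)$ and $b\notin\fp$, then the unit $b|_B$ of $\cO_{B,Z}$ lies in $q^jJ$, and so $1\in q^jJ$. But $q|_B$ lies in the maximal ideal of $\cO_{B,Z}$. By Krull's intersection theorem the decreasing modules $q^jJ$ have zero intersection, and the claim follows.

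Fix such a $j$. By \eqref{eq:theta} and Lemma \ref{lem:lattice}, the non-zero map $\fP_\lambda(\cE_j)\to\cO_X$ has image in $\cO_X(-D)$. So its image has negative degree. Its kernel has rank one and contains $\fP_\lambda(q^jh\,\cO_Y)$, so it has non-negative degree. Thus $\fP_\lambda(\cE_j)$ is not semistable, a contradiction.
\end{proof}

As in \cite{CT}, the degree is detected by sums of rank one sheaves.

\begin{proposition}
\label{prop:unique}
Let $\delta$ be a degree such that $\cE\in\Ref^T(Y)$ is $\delta$-semistable if and only if $\fP_\lambda(\cE)$ is semistable. Then \eqref{eq:C}, \eqref{eq:M} and \eqref{eq:S} hold, and $\delta$ is a positive multiple of $\delta_\lambda$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:necessary} gives \eqref{eq:C} and \eqref{eq:M}. Let $B$ be an invariant Weil divisor with $\delta_\lambda(B)=0$. By Theorem \ref{theo:sufficient}, $\fP_\lambda(\cO_Y\oplus\cO_Y(B))$ is semistable, and hence $\delta(B)=0$. So $\delta$ factors through the subgroup $\delta_\lambda(\Cl(Y))$ of $\Z$, and $\delta=c\,\delta_\lambda$ for some real $c$. Evaluating on invariant prime divisors and on an ample divisor gives \eqref{eq:S} and $c>0$.
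\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Condition \eqref{eq:S} holds by Lemma \ref{lem:S}. The first assertions are Propositions \ref{prop:classification} and \ref{prop:ff}. Clearly i) implies ii). Proposition \ref{prop:necessary} shows that ii) implies iii). Theorem \ref{theo:sufficient} shows that iii) implies i), and gives the equality of slopes. Uniqueness is Proposition \ref{prop:unique}. Note that if $G$ is a torus, then so is $\Gamma$, and $\Gamma$-stability is stability by Lemma \ref{lem:test}.
\end{proof}

\subsection{The toric case}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
Here $\bk=\C$, and a character $\chi\in M_Y$ has order $\langle\chi,p(u_D)\rangle$ along an invariant divisor $D$. So $w_D$ is trivial if $D$ is unstable or not invariant. For the remaining divisors, $Z_D$ is the closure of $\varphi(D)$. Thus \eqref{eq:C} is the first condition of the corollary. Divisors of characters have degree zero on $X$, so $\sum_D\deg_L(D)u_D=0$. Hence \eqref{eq:M} is the second condition.

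If $Y$ is a curve, it is $\P^1$ and the last assertion is clear. Otherwise it follows from Proposition \ref{prop:root}, because toric varieties are Mori dream spaces and normal projective surfaces have no non-trivial small modification.
\end{proof}

Along an unstable divisor $D$ we have $Z_D=Y$, so $\Lambda_D(\cE)=V_\cE\otimes\cO_{X,D}$ by Lemma \ref{lem:lattice}. This says that the Klyachko filtration of $D$ jumps only at $0$. For a generic linearization, $\fP_\lambda$ is therefore the functor of \cite[Section 3.3]{CT} with all indices zero. The other functors of \cite{CT} differ from it by a fixed rank one sheaf, which does not affect stability.

\section{The Minkowski quotient}
\label{sec:quotient}

In this section we prove Theorem \ref{theo:quotient}. We take $\Gamma=G$, so that $T$ is trivial, $\lambda=0$ and $\fP_\lambda=\varphi^{[*]}$. Set $K=\C(X)^G$ and $n=\dim X$.

\subsection{Characterization and uniqueness}

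The valuation $w_D$ is now the restriction of $\ord_D$ to $K$. The residue field of $\ord_D$ has transcendence degree $n-1$ over $\C$, and at most $n-m$ over the residue field of $w_D$. So if $w_D$ is not trivial, its residue field has transcendence degree $m-1$. By Zariski's lemma \cite[Lemma 2.45]{KM}, $w_D=b_Dv_D$ for a divisorial valuation $v_D$ and a positive integer $b_D$. Let $\cB$ be the set of these $v_D$. For a divisorial valuation $v$ of $K$, set
$$
\delta(v)=\sum_{v_D=v}b_D\deg_L(D).
$$
This is positive if $v\in\cB$ and zero otherwise. For a normal projective model $Y$ of $K$, condition \eqref{eq:C} says that every element of $\cB$ is a prime divisor of $Y$. Condition \eqref{eq:S} says that every prime divisor of $Y$ lies in $\cB$. Theorem \ref{theo:sufficient} and Proposition \ref{prop:unique} thus give the following.

\begin{lemma}
\label{lem:characterization}
A polarized model $(Y,\alpha)$ of $K$ is a Minkowski quotient if and only if there is $c>0$ with $\deg_\alpha(v)=c\,\delta(v)$ for all divisorial valuations $v$. In that case reflexive pullback preserves slope stability notions. \qed
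\end{lemma}

Part i) of Theorem \ref{theo:quotient} follows from this and Lemma \ref{lem:rigid}, uniqueness being clear for $m=1$.

\begin{lemma}
\label{lem:model}
There is a smooth projective model $W$ of $K$ such that every element of $\cB$ is a prime divisor of $W$, and almost all prime divisors of $W$ lie in $\cB$.
\end{lemma}

\begin{proof}
The map from $X$ to any normal projective model is flat on a dense open set $X_0$. A prime divisor meeting $X_0$ dominates the model or one of its divisors. So only finitely many elements of $\cB$ are not divisors of this model, and we take a resolution $W$ extracting them. The image in $W$ of the flat locus is open, and every prime divisor that meets it lies in $\cB$.
\end{proof}

Fix such a $W$, with its map $\varphi:X\dashrightarrow W$, and choose $\ell$ with $L^\ell$ very ample. A general complete intersection curve $C$ of $|L^\ell|$ lies in the domain of $\varphi$. The class $\beta=\ell^{1-n}\varphi_*C$ is movable, and for every divisor $B$ on $W$ we have
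\begin{equation}
\label{eq:beta}
\delta(B)=\deg_L(\varphi^*B)=\beta\cdot B .
\end{equation}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{theo:quotient} ii) for $m\leq2$]
If $m=1$, then by \eqref{eq:beta} $\delta$ is a positive multiple of the usual degree on the curve $W$, and we are done.

Let $m=2$. The general curves $C$ are rationally equivalent on the graph of $\varphi$, so the divisors $\varphi_*C$ belong to a single linear system $|A|$. No divisor of $X$ is mapped to a point of $W$. So, given a point of $W$, a general $C$ avoids its fiber, and $|A|$ has no base point. Let $W\to Y$ be the Stein factorization of the associated morphism. By \eqref{eq:beta} it contracts exactly the curves which are not in $\cB$. These are finitely many, so it is birational. The divisor $A$ descends to an ample class on $Y$, to which Lemma \ref{lem:characterization} applies.
\end{proof}

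The next argument transfers finite generation of Cox rings to a quotient, in the spirit of \cite{HS,Ba}.

\begin{proof}[Proof of Theorem \ref{theo:quotient} ii) for Mori dream spaces]
We may assume $m\geq2$. Let $W^\circ\subset W$ be the complement of the prime divisors that are not in $\cB$. To a divisor $B=\sum a_vv$ on $W^\circ$, associate the $G$-invariant divisor $\varphi^*B=\sum_Db_Da_{v_D}D$ on $X$. Then $\varphi^*\ddiv(f)=\ddiv_X(f)$ for $f\in K^*$, and $B$ is effective if and only if $\varphi^*B$ is. Hence
\begin{equation}
\label{eq:sections}
H^0(W^\circ,B)=H^0(X,\varphi^*B)^G .
\end{equation}
If $\varphi^*B=\ddiv_X(f)$, then $G$ acts on $f$ by a character, which is trivial exactly when $B$ is principal. So the kernel of $\Cl(W^\circ)\to\Cl(X)$ embeds in the character group of $G$, and $\Cl(W^\circ)$ is finitely generated.

Let $\Pi$ be a finitely generated group of divisors on $W^\circ$. The algebra $\bigoplus_{B\in\Pi}H^0(X,\varphi^*B)$ is finitely generated, because the Cox ring of $X$ is \cite[Chapter 1]{ADHL}. As $G$ is reductive, \eqref{eq:sections} shows that $\bigoplus_{B\in\Pi}H^0(W^\circ,B)$ is finitely generated.

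Apply this first to the multiples of a sufficiently divisible ample divisor $A$ of $W$. We get a normal projective variety $Y=\Proj\bigoplus_{j\geq0}H^0(W^\circ,jA)$. It contains $W^\circ$ as an open subset, since $A$ is ample on $W^\circ$. For $j$ large, $H^0(Y,\cO_Y(j))=H^0(W^\circ,jA)$. If a prime divisor $B$ of $Y$ missed $W^\circ$, then $\cO_Y(j)\otimes\cO_Y(B)$ would have the same sections as its proper subsheaf $\cO_Y(j)$. This contradicts global generation for $j$ large. So the prime divisors of $Y$ are exactly the elements of $\cB$.

Applying it next to a group $\Pi$ that maps onto $\Cl(W^\circ)=\Cl(Y)$, we see that $Y$ is a Mori dream space. By Theorem \ref{theo:sufficient}, $\delta$ is a degree on $Y$. The pair $(Y^+,\alpha)$ of Proposition \ref{prop:root} is a Minkowski quotient, by Lemma \ref{lem:characterization}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:quotient} iv)]
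By Theorem \ref{theo:sufficient}, and Lemma \ref{lem:test} applied on $X$, a reflexive sheaf on $W$ is $\beta$-semistable if and only if its reflexive pullback is semistable. By \cite[Theorem 3.14]{LX}, a movable curve class $\beta$ on a smooth projective $m$-fold equals $\langle\xi^{m-1}\rangle$ for a unique big movable class $\xi$, provided that $\beta\cdot B/\vol(B)^{1/m}$ is bounded away from zero on big classes $B$.

To check this, fix a smooth point $x$ in the domain of $\varphi$. For an effective divisor $B$ on $W$,
$$
\mult_{\varphi(x)}B\leq\mult_x\varphi^*B\leq\ell^{n-1}\deg_L(\varphi^*B)=\ell^{n-1}\beta\cdot B .
$$
So sections of $jB$ are determined by their jets of order $j\ell^{n-1}\beta\cdot B$ at $\varphi(x)$. This gives $\vol(B)\leq(\ell^{n-1}\beta\cdot B)^m$. The inequality extends to all big classes by homogeneity and continuity.
\end{proof}

\subsection{An action without Minkowski quotient}

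We use the classical example of a nef divisor which is not semiample. Choose nine distinct points $z_i$ on a smooth plane cubic $C$ such that $\cO_C(3)\otimes\cO_C(-\sum z_i)$ is not torsion. Let $S$ be the blow-up of $\P^2$ at these points. Then $-K_S$ is nef and $K_S^2=0$. No positive multiple of $-K_S$ is base point free, as its restriction to $C$ is a non-trivial line bundle of degree zero.

\begin{proof}[Proof of Theorem \ref{theo:quotient} iii)]
View $\P^2$ as the space of lines through a point $o\in\P^3$, and let $l_i$ be the line given by $z_i$. Let $x_1,\ldots,x_9$ be the coordinate points of $\P^8$. Define $X$ as the blow-up of $\P^3\times\P^8$ along the disjoint curves $l_i\times\{x_i\}$, with exceptional divisors $F_i$. The torus $G=(\C^*)^8$ acts through the second factor. For $j$ large, $L=\cO(j,j)-\sum F_i$ is ample and linearized. The number $\varepsilon=\deg_L(F_i)$ does not depend on $i$.

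Here $K=\C(\P^3)$, and $\ord_{F_i}$ restricts to the order of vanishing along $l_i$. So $\cB$ consists of these nine valuations and of the prime divisors of $\P^3$. Let $W$ be obtained by blowing up $o$ and then the strict transforms of the $l_i$. Let $E_0$ and $E_i$ be the exceptional divisors, and let $H$ be the hyperplane class. The prime divisors of $W$ are $E_0$ and the elements of $\cB$, so $W$ is as in Lemma \ref{lem:model}. On the basis $H,E_0,\ldots,E_9$ of $\Pic(W)$, the homomorphism $\delta$ takes the values
$$
\delta(H)=:d,\qquad\delta(E_0)=0,\qquad\delta(E_i)=\varepsilon\quad(1\leq i\leq9).
$$

Projection from $o$ makes $W$ a $\P^1$-bundle over $S$, with $E_0$ as a section. The pullback of $-K_S$ is $\kappa=3H-3E_0-\sum_{i\geq1}E_i$. It is the class of the strict transform of the cone over $C$, which lies in $\cB$. So $3d>9\varepsilon$, and $s=2d/\varepsilon-6$ is positive. The class $\xi=\kappa+sH$ is nef and big. As $\kappa^2\equiv0$, we have $\xi^2\equiv sH\cdot(2\kappa+sH)$. A general member of $|H|$ is a section of $W\to S$ disjoint from $E_0$. Computing on this copy of $S$ gives
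$$
\xi^2\cdot H=s(6+s),\qquad\xi^2\cdot E_0=0,\qquad\xi^2\cdot E_i=2s .
$$
Thus $\deg_\xi=(2s/\varepsilon)\,\delta$ on all divisorial valuations.

Suppose that $(Y,\alpha)$ is a Minkowski quotient. By Lemmas \ref{lem:characterization} and \ref{lem:rigid}, after scaling $\alpha$, there is a morphism $f:W\to Y$ with $\xi=f^*\alpha$. Its restriction $g$ to $E_0\simeq S$ satisfies $g^*\alpha\equiv-K_S$. Since $K_S^2=0$ and $K_S\not\equiv0$, the image of $g$ is a curve. So the pullback of a very ample divisor of $Y$ is numerically a positive multiple of $-K_S$. Numerical and linear equivalence agree on $S$, so a positive multiple of $-K_S$ is base point free. This is a contradiction.
\end{proof}

\section{Applications and examples}
\label{sec:applications}

\subsection{The class on a toric quotient}

In the next two examples $(X,L)=(\P^4,\cO(2))$, and $G=\C^*$ acts diagonally. We linearize the action so that the invariant sections of $L^j$ are spanned by the monomials of degree $2j$ and total weight $j$. A point is then semistable if and only if it has a non-zero coordinate of weight greater than $1/2$ and one of weight less than $1/2$. All such points are stable. In both examples there is no unstable divisor. So the linearization is generic, the Minkowski condition of \cite{CT} holds, and the only lifting functor is the reflexive pullback.

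\begin{example}
\label{ex:flop}
Give the coordinates $x_0,x_1,y_0,y_1,z$ the weights $1,1,-1,-1,0$. Then $X^s=\{x\neq0,\ (y,z)\neq0\}$. The invariant map
$$
\big([x_0:x_1],\ [x_0y_0:x_0y_1:x_1y_0:x_1y_1:z^2]\big)
$$
identifies $Y$ with a small resolution of the three-dimensional quadric cone, which is a $\P^2$-bundle over $\P^1$. Let $F$ and $F'$ be the images of $\{x_0=0\}$ and $\{y_0=0\}$. Then $H=F+F'$ is the hyperplane class of the cone, and $H^3=2$, $H^2\cdot F=1$, $F^2=0$. The ample classes are the $\alpha=aH+bF$ with $a,b>0$. For these,
$$
\deg_\alpha(F)=a^2<a^2+2ab=\deg_\alpha(F').
$$
So the toric bundle $\cO_Y(F)\oplus\cO_Y(F')$ is unstable for every ample class. General points of $\{x_0=0\}$ and $\{y_0=0\}$ have trivial stabilizer, so its lift is the polystable bundle $\cO_{\P^4}(1)^{\oplus2}$. Hence statement ii) of \cite[Theorem 1.1]{CT} holds while statement i) fails. In Corollary \ref{cor:toric}, $Y^+$ is the quadric cone.
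\end{example}

\begin{example}
\label{ex:irrational}
Give the coordinates $x_0,x_1,x_2,y,z$ the weights $0,0,0,1,2$. Then $X^s=\{x\neq0,\ (y,z)\neq0\}$. The map $([x_0:x_1:x_2],[x_0z:x_1z:x_2z:y^2])$ identifies $Y$ with the blow-up of $\P^3$ at a point. The exceptional divisor $E$ pulls back to $\{z=0\}$, and the last coordinate plane $H$ pulls back to $2\{y=0\}$. So $\delta(H)=2\delta(E)$. For $\alpha=aH-bE$ we have $\deg_\alpha(H)=a^2$ and $\deg_\alpha(E)=b^2$. The ample classes that preserve stability are therefore the positive multiples of $\sqrt2\,H-E$. None of them is rational, which answers the question in \cite[Remark 1.5]{CT}.
\end{example}

\subsection{Lifting to weighted projective spaces}

In \cite[Proposition 1.2]{CT}, stable sheaves are lifted from weighted projective spaces to toric orbifolds. One can also go the other way, for every polarization and without equivariance.

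\begin{proposition}
Let $Y$ be a smooth projective toric variety with invariant prime divisors $B_1,\ldots,B_d$, and let $\delta$ be a degree with image $\Z$. Then $Y$ is a generic GIT quotient of $X=\P(\delta(B_1),\ldots,\delta(B_d))$ by a subtorus. A reflexive sheaf on $Y$ is $\delta$-stable (resp.\ semistable, polystable) if and only if its reflexive pullback to $X$ is stable (resp.\ semistable, polystable).
\end{proposition}

\begin{proof}
By Cox's construction \cite[Chapters 5 and 14]{CLS}, $Y=(\C^d\setminus Z)/H$. Here the torus $H=\Hom(\Pic(Y),\C^*)$ acts freely on $\C^d\setminus Z$, the set $Z$ has codimension at least two, and $\C^d\setminus Z$ is the semistable locus for the character given by any ample $A\in\Pic(Y)$. The degree $\delta$ defines a subgroup $\C^*\subset H$ which acts with weights $\delta(B_i)$. So $G=H/\C^*$ acts on $X$. For $A$ sufficiently divisible, the character $A$ linearizes $L=\cO_X(\delta(A))$, and $X^{ss}=(\C^d\setminus Z)/\C^*$ is a $G$-torsor over $Y$. Thus \eqref{eq:C} holds for $\Gamma=G$. The pullback of $B_i$ is the $i$-th coordinate hyperplane, whose class in $\Cl(X)=\Z$ is $\delta(B_i)$. So the degree of Theorem \ref{theo:main} is proportional to $\delta$.
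\end{proof}

In particular, every integer valued degree on $Y$ arises, up to scale, from a generic toric quotient. So Theorem \ref{theo:main} cannot be improved by asking more positivity of $\delta$.

\subsection{Projectivization of split bundles}

\begin{proposition}
Let $A_0,\ldots,A_r$ be ample line bundles on a normal projective variety $Y$ of dimension $m\geq1$. Let $\pi:X\to Y$ be the bundle of rank one quotients of $\bigoplus A_i$, and let $L=\cO_X(1)$. For a reflexive sheaf $\cE$ on $Y$, the sheaf $\pi^*\cE$ is $L$-stable if and only if $\cE$ is stable for the degree
$$
\delta(B)=\sum_{j_0+\cdots+j_r=m-1}A_0^{j_0}\cdots A_r^{j_r}\cdot B .
$$
\end{proposition}

\begin{proof}
The torus $(\C^*)^r$ acts on the fibers, with field of invariants $\C(Y)$. As $\pi$ is flat and surjective, \eqref{eq:C} and \eqref{eq:S} hold. Theorem \ref{theo:sufficient} applies with the degree $B\mapsto L^{m+r-1}\cdot\pi^*B$. This is the displayed Segre class.
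\end{proof}

For a surface, this is the degree of the ample class $\sum A_i$. The case of toric orbifold surfaces with $r=2$ is computed in \cite[Section 5.3]{CT}.

\subsection{On the hypotheses}
\label{sec:sharp}

\begin{example}
Let $G=\mathrm{SL}_2$ act on $X=\P(\Hom(\C^2,\C^3))$. The stable points are the injective maps, and their complement has codimension two. The quotient is the Grassmannian of planes in $\C^3$. Its tautological bundle is stable and lifts to $\cO_X(-1)^{\oplus2}$. This lift is $G$-stable and polystable, but not stable.
\end{example}

\begin{example}
Let $\cE$ be the cokernel of a general map $\cO_{\P^2}(-4)^{\oplus2}\to\cO_{\P^2}^{\oplus4}$. It is a globally generated bundle of rank two, with $c_1=8$ and $c_2=48$. It is stable, because $H^0(\cE(-4))=0$. Let $\pi:X\to\P^2$ be the bundle of rank one quotients of $\cE\oplus\cO$. Denote by $\zeta$ the tautological class and by $h$ the pullback of a line, and let $L=\zeta+h$. Let $\Gamma=G=\C^*$ scale the summand $\cE$. The invariant sections of $L^j$ are those of $\cO_{\P^2}(j)$, so $Y=\P^2$ and $\varphi=\pi$. Conditions \eqref{eq:C} and \eqref{eq:M} hold, but \eqref{eq:fields} does not. From $\zeta^2h^2=1$, $\zeta^3h=8$ and $\zeta^4=c_1^2-c_2=16$, we get
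$$
\mu_L(\pi^*\cE)=4\,L^3\cdot h=44,\qquad L^3\cdot\zeta=43 .
$$
The non-zero map $\pi^*\cE\to\cO_X(\zeta)$ shows that $\pi^*\cE$ is unstable. So Theorem \ref{theo:main} fails without \eqref{eq:fields}.
\end{example}

\begin{remark}
We have assumed throughout that $\Gamma/G$ is a torus. The case $\Gamma=G$ covers all reflexive sheaves, so it gives a sufficient condition for sheaves with any additional symmetry. We do not know whether that condition remains necessary when one only considers sheaves equivariant under a non-abelian group acting on $Y$.
\end{remark}

\end{document}
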